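\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\scalp}[2]{\langle#1|#2\rangle}
\newcommand{\Real}{\mathbb R}
\newcommand{\Comp}{\mathbb C}
\newcommand{\Tor}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title[]{Overhauser instability of metals in the periodic Hartree-Fock model.}
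\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic Hartree-Fock model with Coulomb interaction in three dimensions, for an arbitrary lattice, periodic potential and electron density. We prove that a metallic state invariant under time reversal or inversion is never a ground state. This extends Overhauser's theorem from the electron gas to crystals. Nothing is assumed about the smoothness of the Fermi surface or about band crossings: the proof is based on showing that the Fermi surface of a minimizer is of class $C^{1,\al}$ on a dense open subset.
\end{abstract}

\maketitle

\section{Introduction}

A crystal is specified by a lattice $\cL\subset\Real^3$, a real $\cL$-periodic potential $V$ and the number $Z>0$ of electrons per cell. In Hartree-Fock theory the electrons are described by an operator $0\leq\gamma\leq1$ on $L^2(\Real^3;\Comp^\sigma)$, where $\sigma\in\set{1,2}$ counts spin states. The periodic model of Catto, Le Bris and Lions \cite{CLL} minimizes the energy per unit volume among the operators $\gamma$ that commute with the translations by $\cL$. A minimizer is a spectral projection of its own mean-field operator \cite{GL},
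$$H=-\tfrac12\Delta+V+V_\gamma-\frac{\gamma(x,y)}{\abs{x-y}},$$
where $V_\gamma$ is the electrostatic potential of the electrons. The spectrum of $H$ consists of bands $\la_1(k)\leq\la_2(k)\leq\cdots$, which are filled up to a level $\mu$. The state is a metal if some band is partially filled. The filled and empty momenta are then separated by the Fermi surface. We are interested in whether a metal can be a ground state, that is, whether it remains a minimizer when larger periods are allowed.

For the electron gas ($V=0$), Overhauser \cite{O1,O2} discovered that the free Fermi sea is not a ground state at any density. Its energy is lowered by a density wave which couples two opposite points of the Fermi sphere. Estimates on the energy gain were given in \cite{DBBH}, and Gontier, Hainzl and Lewin \cite{GHL} proved that it is exponentially small at high density. These arguments use the explicit form of the sphere and of the dispersion relation. They do not apply to a crystal, nor to the periodic metallic states of the electron gas found numerically in \cite{BDBH}. For finite systems, the exchange term always opens a gap at the Fermi level \cite{BLLS}. For periodic minimizers, Ghimenti and Lewin \cite{GL} proved that the Fermi level is either empty or completely filled, which does not exclude metals. To our knowledge, Overhauser's theorem has not been established for general crystals.

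The obstacle is that the Fermi surface of a minimizer is a free boundary about which very little is known. The exchange term makes the bands non-Lipschitz \cite{B,M}, and several bands may meet at the level $\mu$. The instability, on the other hand, requires two pieces of the surface which are parallel to high accuracy. In this paper we prove that a dense open part of the Fermi surface is always of class $C^{1,\al}$. We deduce that every metallic minimizer with $\la_j(-k)=\la_j(k)$ is unstable in all large supercells (Theorem \ref{main}). In particular, a periodic ground state which preserves time reversal or inversion has an integer number of electrons per cell.

Section 2 contains the part of the argument that concerns only scalar functions on $\Real^3$, including the regularity theorem. In section 3 we define the model, bound its density of states, and state and prove the main result. The appendix supplies the proofs of some standard properties of the model.

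\section{Analytic Preliminaries}

We write $\abs{S}$ for the Lebesgue measure of $S\subset\Real^3$ and we set
$$\omega(r)=r\log(1/r),\qquad c_0=(2\pi^2)^{-1}.$$
The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Why a Fermi surface is unstable.}
Moving electrons across the Fermi surface, with an amplitude $a(k)\geq0$, gains an exchange energy comparable to
$$\cI(a)=\iint\frac{a(k)a(p)}{\abs{k-p}^2}\,dk\,dp.$$
We bound this quantity by the usual dyadic comparison. For a bounded set $S$, let $N_j(S)$ be the number of dyadic cubes of side $2^{-j}$ that meet $S$, and let
$$\Gamma(S)=\sum_{j\geq0}\frac{4^j}{N_j(S)}.$$
Note that $\Gamma$ increases when $S$ is replaced by a subset.

\begin{lem}\label{dyadic}
If $a\geq0$ vanishes outside $S$, then $\cI(a)\geq\frac14\Gamma(S)\left(\int a\right)^2$.
\end{lem}
\begin{proof}
The sum of $4^j$ over the generations $j\geq0$ in which $k$ and $p$ share a cube is at most $4\abs{k-p}^{-2}$. Hence $4\cI(a)\geq\sum_j4^j\sum_Q(\int_Qa)^2$, where $Q$ runs over the cubes of side $2^{-j}$ that meet $S$. The Cauchy-Schwarz inequality gives the claim.
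\end{proof}

The following example contains the mechanism of the instability. Write $p=(p',p_3)$ in any orthonormal coordinates, fix $\al\in(0,1)$, and for small $\eta$ let $L=\log(1/\eta)$ and
\begin{equation}\label{slab}
S_\eta=\set{p:\abs{p'}\leq\eta,\ \eta^{1+\al/2}\leq-p_3\leq\eta^{1+\al/4}},\qquad a=\abs{p_3}^{-1}1_{S_\eta}.
\end{equation}
If $\eta^{1+\al/4}\leq2^{-j}\leq\eta$, then $N_j(S_\eta)\leq C\eta^24^j$. Therefore
\begin{equation}\label{slabbounds}
\Gamma(S_\eta)\geq c\eta^{-2}L,\qquad\int a\geq c\eta^2L,\qquad\int a^2\omega(\abs{p_3})\,dp\leq C\eta^2L^2.
\end{equation}
The last integral will be the cost of the excitations. By Lemma \ref{dyadic} the gain is at least $c\eta^2L^3$, which is larger. To use this example we need two pieces of the Fermi surface which stay within $o(\eta^{1+\al/2})$ of parallel planes over a distance $\eta$.

Before any regularity is known, we will use the following substitute for a slab.

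\begin{lem}\label{tube}
Let $U$ be an open ball and $\Sigma$ a closed set such that $U\setminus\Sigma$ is disconnected. Let $O$ be a component of $U\setminus\Sigma$. There are $c,t_0>0$, a measurable set $O'\subset O$ and a measurable function $t:O'\to(0,t_0)$ such that $\dist(k,\Sigma\cap U)\leq t(k)$ and
$$\int_{O'}f(t(k))\,dk=c\int_0^{t_0}f(s)\,ds\qquad\textrm{for all Borel }f\geq0.$$
\end{lem}
\begin{proof}
Choose two balls of radius $2t_0$, the first in $O$ and the second in another component. Let $e$ point from the first center to the second. Consider the disc of radius $t_0$ orthogonal to $e$ around the first center, and move from each of its points in the direction $e$. We meet $\Sigma\cap U$ before reaching the second ball, after a distance greater than $t_0$. Let $O'$ be the union of the segments of length $t_0$ that precede the first hit, and let $t$ be the remaining distance to the hit. The identity is Fubini's theorem.
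\end{proof}

\subsection{A regularity theorem}
The relation \eqref{scalar} below is a perturbation of the unstable obstacle problem for $(-\Delta)^{1/2}$, studied by Allen and Smit Vega Garcia \cite{AS}. We give a direct proof of the statement that we need.

\begin{thm}\label{regularity}
Let $U$ be an open ball, let $0<\rho<1$, and let $\eps$ be a continuous real function on the $\rho$-neighborhood of $U$. Put $F=\set{\eps<0}$. Suppose that for every $k\in U$ there is $b(k)\in\Real^3$ such that, uniformly in $k\in U$ and $\abs{y}\leq\rho/2$,
\begin{equation}\label{scalar}
\begin{split}
\eps(k+y)-\eps(k)={}&b(k)\cdot y+O(\abs{y}^{3/2})\\
&-c_0\int_{\abs{p}<\rho}1_F(k+p)\left(\abs{y-p}^{-2}-\abs{p}^{-2}\right)dp.
\end{split}
\end{equation}
Then there are $C,r_0>0$ such that every zero $k_0\in U$ of $\eps$ has one of the following properties:
\begin{enumerate}
\item $\abs{\eps(k_0+y)}\leq C\abs{y}$ for $\abs{y}\leq r_0$;
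\item near $k_0$, the set $\set{\eps=0}$ is a $C^{1,\al}$ surface for some $\al>0$, and $\eps$ is negative on one side of it and positive on the other.
\end{enumerate}
\end{thm}

\begin{proof}
Step 1: The slope at scale $r$. For $r\leq\rho/8$ we set
$$v(k,r)=b(k)-2c_0\int_{r\leq\abs{p}<\rho}1_F(k+p)\frac{p}{\abs{p}^4}\,dp.$$
In \eqref{scalar} we bound the region $\abs{p}<8r$ by absolute values and apply Taylor's formula in the rest. This gives
\begin{equation}\label{affine}
\abs{\eps(k+y)-\eps(k)-v(k,r)\cdot y}\leq Cr,\qquad\abs{y}\leq4r.
\end{equation}
Comparing \eqref{affine} at two points, we get
\begin{equation}\label{nearby}
\abs{v(k,r)-v(k',r)}\leq C,\qquad\abs{k-k'}\leq2r.
\end{equation}
Suppose that $\eps(k)=0$ and that $v=v(k,r)$ satisfies $\abs{v}\geq1$. Let $\hat v=v/\abs{v}$. By \eqref{affine}, in the ball $\abs{p}\leq r$ the set $F-k$ coincides with the half-space $p\cdot\hat v<0$ outside the slab $\abs{p\cdot\hat v}\leq Cr/\abs{v}$. Integrating over the shell $r/2\leq\abs{p}<r$, we find
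$$v(k,r/2)=v+\beta\hat v+O(\abs{v}^{-1}),\qquad\beta=\pi^{-1}\log2.$$
Hence there is a constant $M_0$ such that, if $\abs{v}\geq M_0$, halving $r$ increases $\abs{v}$ by at least $\beta/2$ and changes $\hat v$ by $O(\abs{v}^{-2})$. By iteration, for all $i\geq0$,
\begin{equation}\label{growth}
\abs{v(k,2^{-i}r)}\geq\abs{v}+\beta i/2,\qquad\abs{\hat v(k,2^{-i}r)-\hat v}\leq C/\abs{v}.
\end{equation}
If $\abs{v(k_0,2^{-j})}<M_0$ whenever $2^{-j}\leq\rho/8$, then \eqref{affine} gives (1). We assume the contrary and prove (2).

Step 2: A Lipschitz graph. Let $r=2^{-j}$ with $j$ large. By \eqref{growth}, $\abs{v(k_0,r)}\geq\beta j/4$. Put $e=\hat v(k_0,r)$. Let $k$ be a zero with $\abs{k-k_0}\leq2r$. By \eqref{nearby} and \eqref{growth}, for $i\geq j$ we have $\abs{v(k,2^{-i})}\geq\beta i/5$ and $\abs{\hat v(k,2^{-i})-e}\leq C/j$. We apply \eqref{affine} at a scale $2^{-i}\in[\abs{y}/4,\abs{y}]$ and obtain, for $0<\abs{y}\leq4r$,
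\begin{equation}\label{cone}
\eps(k+y)=w\,(e\cdot y+\theta\abs{y}),\qquad w\geq c\log(1/\abs{y}),\quad\abs{\theta}\leq1/4,
\end{equation}
where $w$ and $\theta$ depend on $k$ and $y$. Use coordinates $(x,z)\in\Real^2\times\Real$ centered at $k_0$, with $z$ along $e$. By \eqref{cone} at $k_0$, every segment $\set{x}\times[-r,r]$ with $\abs{x}\leq r/2$ contains a zero $(x,g(x))$. By \eqref{cone} at that zero, it is unique, $g$ is $\frac12$-Lipschitz, and in this cylinder $F=\set{z<g(x)}$ and $\set{\eps>0}=\set{z>g(x)}$.

Step 3: Second differences. Let $\al\leq1/2$ and $R\leq r/8$, both to be chosen. Fix $\abs{x}\leq r/8$, and put $k=(x,g(x))$ and
$$d(h)=g(x+h)+g(x-h)-2g(x),\qquad\abs{h}\leq R.$$
Then $\abs{d(h)}\leq\abs{h}$. Let $0<s=\abs{h}\leq R/4$ and $y=(h,g(x+h)-g(x))$. The points $k$ and $k+y$ are zeros, while $k-y$ lies at vertical distance $\abs{d(h)}$ from a zero. Thus \eqref{cone} and \eqref{scalar} give
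$$c\abs{d(h)}\log(1/s)\leq\abs{\eps(k-y)}\leq c_0\abs{\int_{\abs{p}<\rho}1_F(k+p)J(p)\,dp}+Cs^{3/2},$$
where
$$J(p)=\abs{y-p}^{-2}+\abs{y+p}^{-2}-2\abs{p}^{-2}.$$
The function $J$ is even, its integral over $\Real^3$ vanishes, and $\abs{J(p)}\leq Cs^2\abs{p}^{-4}$ for $\abs{p}\geq4s$. Up to an error $Cs^2/R$, we may therefore integrate over the cylinder $\abs{p'}<R$, $\abs{p_3}<R$ only, and replace $1_F(k+p)$ by
$$\tfrac12\left(1_F(k+p)+1_F(k-p)-1\right).$$
For fixed $p'$, this function of $p_3$ vanishes outside an interval $T(p')$ of length $\abs{d(p')}$. Hence
\begin{equation}\label{second}
\abs{d(h)}\log(1/s)\leq C\int_{\abs{p'}<R}\int_{T(p')}\abs{J(p)}\,dp_3\,dp'+C_Rs^{3/2}.
\end{equation}

For $\eta>0$, let $\varphi(t)=t\max(t,\eta)^\al$, and let $A\geq1$ be the least number such that $\abs{d(h)}\leq A\varphi(\abs{h})$ for $\abs{h}\leq R$. It is finite. The region $\abs{p'}>4s$ contributes to \eqref{second} at most
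$$CAs^2\int_{4s}^R\varphi(t)t^{-3}dt\leq CA\varphi(s).$$
For $\abs{p'}\leq4s$, the length of $T(p')$ is at most $\ell=8A\varphi(s)$, and $\ell\geq s^{1+\al}$. For each $\zeta\in\set{y,-y,0}$,
$$\int_{T(p')}\abs{p-\zeta}^{-2}dp_3\leq\min\left(\ell\abs{p'-\zeta'}^{-2},\pi\abs{p'-\zeta'}^{-1}\right).$$
So this region contributes at most
$$C\ell\left(1+\log_+(s/\ell)\right)\leq CA\varphi(s)\left(1+\al\log(1/s)\right).$$
Since $s^{3/2}\leq\varphi(s)$, we conclude that
$$\frac{\abs{d(h)}}{\varphi(s)}\leq C_1A\left(\al+\frac1{\log(1/R)}\right)+C_R,$$
with $C_1$ independent of $\al$, $R$, $\eta$ and $x$. Choose $\al$ and $R$ so that the coefficient of $A$ is at most $1/2$. For $R/4<\abs{h}\leq R$ we use $\abs{d(h)}\leq\abs{h}$. It follows that $A\leq A/2+C_R'$, uniformly in $\eta$ and $x$. Letting $\eta\downarrow0$, we get $\abs{d(h)}\leq C\abs{h}^{1+\al}$. By the characterization of H\"older spaces by second differences \cite[Chapter V, \S4]{S}, $g$ is of class $C^{1,\al}$ near $0$.
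\end{proof}

\section{Instability of metals in the periodic Hartree-Fock model}

\subsection{Definition of the model and its basic properties}
We assume that $V$ is locally square integrable, which allows point nuclei. Let $\cL^*$ be the dual lattice, $\Tor=\Real^3/\cL^*$ and $\fh=L^2(\Real^3/\cL;\Comp^\sigma)$. An operator $Q$ commuting with the translations by $\cL$ is described by its Bloch fibers $Q_k$, $k\in\Real^3$. They act on $\fh$ and satisfy
\begin{equation}\label{covariance}
Q(e^{ik\cdot x}u)=e^{ik\cdot x}Q_ku,\qquad Q_{k+G}=e^{-iG\cdot x}Q_ke^{iG\cdot x},\quad G\in\cL^*.
\end{equation}
Fibers prescribed on a set of small diameter are always extended by \eqref{covariance}, and by zero elsewhere. The trace per unit volume and the energy norm are
$$\tau(Q)=(2\pi)^{-3}\int_\Tor\Tr Q_k\,dk,\qquad\norm{Q}_*=\tau(\abs{\Lambda Q\Lambda}),\quad\Lambda=(1-\Delta)^{1/2}.$$
A \emph{state} is such an operator with $0\leq\gamma\leq1$ and $\norm{\gamma}_*<\infty$. The density $\rho_Q$ is the periodic function with Fourier coefficients $\hat\rho_Q(G)=\tau(e^{-iG\cdot x}Q)$. Denoting the average over a cell by $\langle\cdot\rangle$, the direct and exchange terms are
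$$D(Q)=4\pi\sum_{G\neq0}\frac{\abs{\hat\rho_Q(G)}^2}{\abs{G}^2},\qquad X(Q)=\left\langle\int_{\Real^3}\frac{\abs{Q(\cdot,y)}^2}{\abs{\cdot-y}}dy\right\rangle.$$
Since $\abs{x}^{-1}=c_0\int e^{ip\cdot x}\abs{p}^{-2}dp$, we have
\begin{equation}\label{exchange}
X(Q)=\frac{c_0}{(2\pi)^3}\int_\Tor\int_{\Real^3}\frac{\Tr(Q_kQ_p^*)}{\abs{k-p}^2}\,dp\,dk.
\end{equation}
The energy per unit volume is
$$\cE(\gamma)=\tau(-\tfrac12\Delta\gamma)+\langle V\rho_\gamma\rangle+\tfrac12D(\gamma)-\tfrac12X(\gamma).$$
Neither $\cE$ nor $\tau$ changes if $\cL$ is replaced by a sublattice. We call $\gamma$ a \emph{minimizer for} $\cL$ if it minimizes $\cE$ among the $\cL$-periodic states with the same value of $\tau$. Minimizers exist for a lattice of point nuclei of any charge $Z>0$, see \cite{CLL} and \cite[Theorem 1]{GL}. A periodic state is a \emph{ground state} if it is a minimizer for every sublattice of finite index under which it is invariant.

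The mean-field operator of a state $\gamma$ has fibers
$$H_k=\tfrac12\abs{-i\nabla+k}^2+V+V_\gamma-K_k,\qquad K_k=c_0\int_{\Real^3}\frac{\gamma_p}{\abs{k-p}^2}\,dp,$$
where $-\Delta V_\gamma=4\pi(\rho_\gamma-\langle\rho_\gamma\rangle)$ and $\langle V_\gamma\rangle=0$. For self-adjoint $Q$,
\begin{equation}\label{expansion}
\cE(\gamma+Q)=\cE(\gamma)+\tau(HQ)+\tfrac12D(Q)-\tfrac12X(Q).
\end{equation}
The next lemma gathers facts which are essentially contained in \cite{CLL,GL}. It is proved in the appendix.

\begin{lem}\label{basic}
(1) For self-adjoint $Q$, $u\in\fh$ and $k\in\Real^3$, we have $\norm{\rho_Q}_{L^3}\leq C\norm{Q}_*$ and
\begin{equation}\label{tail}
\int_{\Real^3}\frac{\abs{\scalp{u}{Q_pu}}}{1+\abs{p-k}^2}\,dp\leq C\norm{Q}_*\norm{u}^2.
\end{equation}
(2) Each $H_k$ is self-adjoint with compact resolvent. Its eigenvalues $\la_j(k)$ are periodic in $k$ and tend to infinity uniformly as $j\to\infty$. If $u$ is a unit eigenvector for $\la_j(k)$ and $\abs{y}\leq1/4$, then $\norm{\Lambda_ku}\leq C_j$ and
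\begin{equation}\label{loglip}
\norm{(H_{k+y}-H_k)u}+\abs{\la_j(k+y)-\la_j(k)}\leq C_j\,\omega(\abs{y}).
\end{equation}
(3) Every minimizer is an orthogonal projection.
\end{lem}

In particular $D(Q)\leq C\norm{Q}_*^2$. Diagonalizing $Q_k$ in \eqref{tail}, we also see that for self-adjoint $Q,Q'$ with $\norm{Q'}\leq2$,
\begin{equation}\label{bilinear}
\int_\Tor\int_{\Real^3}\frac{\abs{\Tr(Q_kQ_p')}}{\abs{k-p}^2}\,dp\,dk\leq C(1+\norm{Q'}_*)\norm{Q}_*.
\end{equation}

\begin{defn}
A minimizer $\gamma$ is a \emph{metal} if the number $n(k)=\Tr\gamma_k$ of filled bands is not almost everywhere constant. Its \emph{Fermi surface} $\Sigma$ is the set of points having no neighborhood on which $n$ is almost everywhere constant.
\end{defn}

The set $\Sigma$ is closed, periodic and nonempty. Since $n$ takes integer values and has average $Z$, every minimizer is a metal when $Z$ is not an integer.

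\subsection{Density of states.}
From now on $\gamma$ is a metallic minimizer for $\cL$, and constants may depend on $\gamma$. We first remove the constraint on the number of electrons. A metal can absorb a small charge at a quadratic cost, by a deformation of its Fermi surface.

\begin{prop}\label{stability}
There are $\mu\in\Real$ and $C$ such that, for every state $\gamma+Q$,
\begin{equation}\label{stab}
\tau((H-\mu)Q)\geq\tfrac12X(Q)-C\norm{Q}_*^2.
\end{equation}
Moreover $1_{(-\infty,\mu)}(H)\leq\gamma\leq1_{(-\infty,\mu]}(H)$.
\end{prop}
\begin{proof}
As $n$ is not constant, there is a smooth periodic vector field $\xi$ with $(2\pi)^{-3}\int_\Tor n\operatorname{div}\xi=1$. For small $t$, let $\Psi_t(k)=k+t\xi(k)$ and let $J_t$ be its Jacobian determinant. Given a state $\gamma'$, we define a state $\gamma'^{\,t}$ whose fiber at $\Psi_t(k)$ is $\gamma_k'$. Put
$$e(t,\gamma')=\cE(\gamma'^{\,t}),\qquad m(t,\gamma')=\tau(\gamma'^{\,t}).$$
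Changing variables, the effect of the deformation is as follows. The measure $dk$ is multiplied by $J_t$ in the trace, the density and the kinetic energy. The operator $-i\nabla+k$ becomes $-i\nabla+k+t\xi(k)$. The integrand of \eqref{exchange} is multiplied by
$$J_t(k)J_t(p)\frac{\abs{k-p}^2}{\abs{\Psi_t(k)-\Psi_t(p)}^2},$$
whose first two derivatives in $t$ are bounded uniformly in $k,p$. By Lemma \ref{basic} and \eqref{bilinear}, it follows that for $\norm{Q}_*\leq1$,
$$e(t,\gamma+Q)=\cE(\gamma+Q)+\mu t+O(t^2+\abs{t}\norm{Q}_*),$$
$$m(t,\gamma+Q)=\tau(\gamma)+\tau(Q)+t+O(t^2+\abs{t}\norm{Q}_*),$$
where $\mu=\partial_te(0,\gamma)$. If $\norm{Q}_*$ is small, there is $t=-\tau(Q)+O(\norm{Q}_*^2)$ with $m(t,\gamma+Q)=\tau(\gamma)$. For this $t$, minimality gives
$$\cE(\gamma)\leq\cE(\gamma+Q)-\mu\tau(Q)+C\norm{Q}_*^2.$$
With \eqref{expansion}, this is \eqref{stab} for small $\norm{Q}_*$.

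For general $Q$, we apply this to $sQ$ and let $s\downarrow0$, obtaining $\tau((H-\mu)Q)\geq0$. The choice $\gamma+Q=1_{(-\infty,\mu)}(H)$ yields the last assertion. Finally, when $\norm{Q}_*$ is bounded below, \eqref{bilinear} shows that the right hand side of \eqref{stab} is negative for $C$ large.
\end{proof}

We will twice use the following observation. Fix a bounded set $B\subset\Real^3$. The unit eigenvectors of $H_k$, $k\in B$, with eigenvalue in $[\mu-1,\mu+1]$, are bounded in $H^1$ and hence precompact in $\fh$. So for any measurable choice $u_k$ of such eigenvectors on $S\subset B$, we can divide $S$ into a bounded number of \emph{coherent pieces}. By this we mean measurable sets on which $\norm{u_k-u_p}\leq1/2$, and whose diameter is less than half the length of the shortest nonzero vector of $\cL^*$.

Let
$$A_\delta=\set{k\in\Real^3:\min_j\abs{\la_j(k)-\mu}\leq\delta}.$$
Bardeen \cite{B} found that the Hartree-Fock density of states of the electron gas vanishes at the Fermi level, and Monkhorst \cite{M} argued that the same happens for any partially filled band. We need only the following weak form of this effect.

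\begin{prop}\label{dos}
For every bounded set $B$ and all small $\delta>0$,
$$\Gamma(A_\delta\cap B)\geq c\log\log(1/\delta),\qquad\abs{A_\delta\cap B}\leq\frac{C\delta}{\log\log(1/\delta)}.$$
\end{prop}
\begin{proof}
We claim that there is $\Gamma_0$, depending on $B$, such that for $\delta\leq1$ and measurable $S\subset A_\delta\cap B$,
\begin{equation}\label{capacity}
\Gamma(S)\geq\Gamma_0\quad\Longrightarrow\quad\abs{S}\leq C\delta/\Gamma(S).
\end{equation}
For almost every $k\in S$, choose a unit eigenvector $u_k$ of $H_k$, with eigenvalue within $\delta$ of $\mu$, lying in $\Ran\gamma_k$ or in $\ker\gamma_k$. There is a coherent piece $S'$ with $\abs{S'}\geq c\abs{S}$ on which the same alternative occurs throughout. For the appropriate sign, $Q_k=\pm1_{S'}(k)|u_k\rangle\langle u_k|$ makes $\gamma+Q$ a state, and $\norm{Q}_*\leq C\abs{S'}$. The integrand of \eqref{exchange} is nonnegative, and $\Tr(Q_kQ_p)\geq1/2$ for $k,p\in S'$. By \eqref{stab} and Lemma \ref{dyadic},
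$$\delta\abs{S'}\geq(c\Gamma(S)-C)\abs{S'}^2,$$
which proves \eqref{capacity}.

A subset of a dyadic cube of side $2^{-j_0}$ has $\Gamma\geq4^{j_0}$. Covering $B$ by finitely many small cubes, we deduce from \eqref{capacity} that $\abs{A_\delta\cap B}\leq C\delta$ for all $\delta>0$ and every bounded $B$. Now let $3\leq j\leq\log_2(1/\delta)$. By \eqref{loglip}, a cube of side $2^{-j}$ which meets $A_\delta$ is contained in $A_{Cj2^{-j}}$. Comparing volumes, $N_j(A_\delta\cap B)\leq Cj4^j$. Summing over $j$ gives the first inequality, and \eqref{capacity} gives the second.
\end{proof}

In particular $\abs{A_0}=0$, so that $\gamma=1_{(-\infty,\mu)}(H)$. Since the bands are continuous, $\Sigma\subset A_0$.

\subsection{Density waves.}
We call $k_1\in\Sigma$ a \emph{regular point} if, in some neighborhood of $k_1$, there are a $C^{1,\al}$ surface through $k_1$, with $\al>0$, and a nonempty set $I$ of indices with the following properties. The bands $\la_j$, $j\in I$, are equal to $\mu$ on the surface, are all $\leq\mu$ on one side of it, and are all $\geq\mu$ on the other side. The other bands do not take the value $\mu$. The \emph{normal} at $k_1$ is the unit normal pointing to the second side, where $n$ is smaller. Our main result is the following.

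\begin{thm}\label{main}
Let $\gamma$ be a metallic minimizer for $\cL$.
\begin{enumerate}
\item The regular points form a dense, relatively open subset of $\Sigma$.
\item Suppose that $\la_j(-k)=\la_j(k)$ for all $j$ and $k$ or, more generally, that $\Sigma$ has two regular points with opposite normals. Then for every sufficiently large integer $M$ there is an $M\cL$-periodic state $\gamma'$ with
$$\tau(\gamma')=\tau(\gamma),\qquad\cE(\gamma')<\cE(\gamma).$$
\end{enumerate}
\end{thm}

By time reversal we mean complex conjugation, possibly followed by a rotation of the spin. By inversion we mean a map $x\mapsto2x_0-x$ which preserves $V$. If $\gamma$ is invariant under either, then so is $H$, and $\la_j(-k)=\la_j(k)$. Applying Theorem \ref{main} to the period lattice of a ground state, we obtain:

\begin{cor}\label{groundstates}
A periodic ground state which is invariant under time reversal or inversion is not a metal. The number of electrons in its period cell is an integer, and is an even integer if $\sigma=2$ and the state commutes with spin rotations. If $Z$ is irrational, there is no such ground state with any period lattice of finite index in $\cL$.
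\end{cor}

\textit{Remarks on Theorem \ref{main}:} There is no restriction on the density or on the size of $V$. For example, in a crystal with an odd number of electrons per cell, the paramagnetic, time reversal invariant state with the period of the nuclei is not a ground state at any lattice constant. For $V=0$ the lattice is arbitrary, so the theorem applies both to the free Fermi sea and to every symmetric metallic crystal of the electron gas. We do not treat metals which break both symmetries and have no pair of opposite normals, and we do not estimate the energy gain.

The proof rests on two propositions. The first is the second order stability condition of Thouless \cite{T}, specialized to excitations with momentum transfer $q$.

\begin{prop}\label{pairs}
Let $B$ be a bounded set and $d>0$. There are $c,\Gamma_0>0$, independent of $M$, with the following property. Suppose that $\gamma$ is a minimizer for $M\cL$. Let $q\in M^{-1}\cL^*$ with $q=0$ or $\dist(q,\cL^*)\geq d$. Let $S$ be measurable, with $S\cup(S+q)\subset B$ and $\Gamma(S)\geq\Gamma_0$. Suppose that for almost every $k\in S$ there are indices $i,j$ with
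$$\la_i(k)<\mu<\la_j(k+q),\qquad\la_j(k+q)-\la_i(k)\leq E(k)\leq1.$$
Then for every bounded $a\geq0$ vanishing outside $S$,
\begin{equation}\label{pairineq}
\int a^2E\geq c\,\Gamma(S)\left(\int a\right)^2.
\end{equation}
\end{prop}

The second disposes of band crossings and leads to the scalar problem of section 2.

\begin{prop}\label{reduction}
Every open set which meets $\Sigma$ contains a ball $U$ centered on $\Sigma$ for which there is a finite nonempty set $I$ of indices such that:
\begin{enumerate}
\item the bands $\la_j$, $j\notin I$, do not take the value $\mu$ in $U$;
\item at each point of $U$, the numbers $\la_j-\mu$, $j\in I$, are all $\geq0$ or all $\leq0$, and they all vanish on $\Sigma\cap U$;
\item the function $\eps=\abs{I}^{-1}\sum_{j\in I}(\la_j-\mu)$ satisfies the hypotheses of Theorem \ref{regularity}.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
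Step 1: The regular points are relatively open by definition. To prove that they are dense, take $U$ as in Proposition \ref{reduction}. The function $n$ is almost everywhere constant on each component of $U\setminus\Sigma$ but not on $U$, and $\abs{\Sigma}=0$. So $U\setminus\Sigma$ is disconnected. Suppose that every zero of $\eps$ in $U$ has property (1) of Theorem \ref{regularity}. Then every point within distance $\delta$ of $\Sigma\cap U$ belongs to $A_{C\delta}$, for small $\delta$. Lemma \ref{tube} gives $\abs{A_{C\delta}\cap U}\geq c\delta$, contradicting Proposition \ref{dos}. Hence some zero has property (2) of Theorem \ref{regularity}. By Proposition \ref{reduction}, it is a regular point.

Step 2: If the bands are even and $k_1$ is a regular point, then $-k_1$ is a regular point with the opposite normal. So in all cases we have regular points $k_1,k_2$ with normals $\nu,-\nu$. The normal is periodic, and therefore $k_2-k_1\notin\cL^*$.

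Use coordinates $p=(p',p_3)$ with $p_3$ along $\nu$. For $i=1,2$, the surface near $k_i$ consists of the points $k_i+p$ with $p_3=g_i(p')$, where $\abs{g_i(p')}\leq C\abs{p'}^{1+\al}$ for some $\al\in(0,1)$. The region $p_3<g_1$ is the filled side at $k_1$, and the region $p_3<g_2$ is the empty side at $k_2$. Take $S_\eta$ and $a$ from \eqref{slab}, and let
\begin{equation}\label{tolerance}
\abs{q-(k_2-k_1)}\leq\eta^2.
\end{equation}
For $p\in S_\eta$, both $\eta^2$ and $\abs{g_i(p')}$ are $o(\abs{p_3})$ as $\eta\downarrow0$. Thus $k=k_1+p$ lies on the filled side at $k_1$, the point $k+q$ lies on the empty side at $k_2$, and both are within $2\abs{p_3}$ of the surface. By \eqref{loglip}, the condition on the eigenvalues in Proposition \ref{pairs} holds on $S=k_1+S_\eta$, with $E=C\omega(\abs{p_3})$.

Suppose that $\gamma$ is a minimizer for $M\cL$ and that some $q\in M^{-1}\cL^*$ satisfies \eqref{tolerance}. Then \eqref{pairineq} and \eqref{slabbounds} give
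$$C\eta^2L^2\geq c\eta^2L^3,\qquad L=\log(1/\eta),$$
with constants independent of $M$ and $\eta$. We fix $\eta$ so small that this is false. For all large $M$, the lattice $M^{-1}\cL^*$ does contain a point satisfying \eqref{tolerance}. Hence $\gamma$ is not a minimizer for $M\cL$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pairs}]
Choose measurably unit eigenvectors $\phi_k$ of $H_k$ and $\psi_k$ of $H_{k+q}$ for the two eigenvalues. There is a set $S'\subset S$, coherent for both families, such that $a'=a1_{S'}$ satisfies $\int a'\geq c\int a$. Let $W$ be the $\cL$-periodic operator with fibers
$$W_k=a'(k)|\psi_k\rangle\langle\phi_k|,$$
and let $Y=e^{iq\cdot x}W$. Then $Y$ is $M\cL$-periodic and $Y=(1-\gamma)Y\gamma$. The states
$$e^{t(Y-Y^*)}\gamma e^{-t(Y-Y^*)}=\gamma+t(Y+Y^*)+t^2(YY^*-Y^*Y)+O(t^3)$$
have the same trace per unit volume as $\gamma$. The expansion holds in the energy norm, because $\Lambda Y$ and $Y\Lambda$ are bounded and the fibers have bounded rank. We insert it into \eqref{expansion} for the lattice $M\cL$. The term linear in $t$ vanishes since $H$ commutes with $\gamma$. Averaging the coefficient of $t^2$ over the two choices $Y$ and $iY$, minimality gives
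\begin{equation}\label{thouless}
\tau(H(YY^*-Y^*Y))+D(Y)-X(Y)\geq0.
\end{equation}

The first term is at most $(2\pi)^{-3}\int a^2E$. Next, $\rho_Y=e^{iq\cdot x}\rho_W$, and $\norm{\rho_W}_{L^2}\leq C\int a'$ by the Sobolev inequality. The nonzero frequencies in $q+\cL^*$ are bounded away from $0$, so $D(Y)\leq C(\int a')^2$.

The kernels of $Y$ and $W$ have the same modulus, so $X(Y)=X(W)$, and we use \eqref{exchange}. For $k,p\in S'$, the rank one operators $|\psi_k\rangle\langle\phi_k|$ and $|\psi_p\rangle\langle\phi_p|$ are within Hilbert-Schmidt distance $1$. Hence
$$\operatorname{Re}\Tr(W_kW_p^*)\geq\tfrac12a'(k)a'(p).$$
For $k\in S'$ and $p\in S'+G$ with $G\neq0$, the distance $\abs{k-p}$ is bounded below. With the families extended as in \eqref{covariance},
$$\abs{\Tr(W_kW_p^*)}\leq\tfrac12a'(k)a'(p)\left(\abs{\scalp{\phi_k}{\phi_p}}^2+\abs{\scalp{\psi_k}{\psi_p}}^2\right).$$
By \eqref{tail}, applied to the fibers $a'(p)|\phi_p\rangle\langle\phi_p|$ and $a'(p)|\psi_p\rangle\langle\psi_p|$, these terms contribute $O((\int a')^2)$. Lemma \ref{dyadic} and \eqref{thouless} now give
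$$\int a^2E\geq(c\Gamma(S)-C)\left(\int a'\right)^2,$$
and \eqref{pairineq} follows for $\Gamma_0$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
Step 1: Choice of the bands. Among the points of $\Sigma$ in the given open set, choose $k_0$ for which $I=\set{j:\la_j(k_0)=\mu}$ has the fewest elements. There are $g>0$ and a small ball $U_1$ centered at $k_0$, inside the given set, on which
$$\abs{\la_j-\mu}\leq g/4\quad(j\in I),\qquad\abs{\la_j-\mu}\geq g\quad(j\notin I).$$
By the choice of $k_0$, all the bands in $I$ equal $\mu$ on $\Sigma\cap U_1$.

Step 2: The bands in $I$ are filled together. On each component of $U_1\setminus\Sigma$, the number of $j\in I$ with $\la_j<\mu$ is almost everywhere constant. Suppose that on a component $O$ it is neither $0$ nor $\abs{I}$. The set $U_1\setminus\Sigma$ is disconnected, because $\abs{\Sigma}=0$ and $k_0\in\Sigma$. Take $O'$ and $t$ from Lemma \ref{tube}, and for small $\eta$ let
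$$S=\set{k\in O':\eta^2\leq t(k)\leq\eta},\qquad a=t^{-1}1_S,\qquad L=\log(1/\eta).$$
By \eqref{loglip}, all the bands in $I$ are within $C\omega(t(k))$ of $\mu$ on $S$. Almost everywhere on $S$, one of them is below $\mu$ and another is above. We may therefore use Proposition \ref{pairs} with $M=1$, $q=0$ and $E=C\omega(t)$. We have
$$\int a=cL,\qquad\int a^2E\leq CL^2,\qquad\Gamma(S)\geq c\log L,$$
the last bound by Proposition \ref{dos}, since $S\subset A_{C\omega(\eta)}$. This contradicts \eqref{pairineq} as $\eta\downarrow0$.

Thus, almost everywhere in $U_1$, the numbers $\la_j-\mu$, $j\in I$, are all positive or all negative. By continuity, (1) and (2) hold in $U_1$. Let $\pi_k$ be the spectral projection of $H_k$ for the bands in $I$, and let $F=\set{\eps<0}$. Then, for almost every $k\in U_1$,
\begin{equation}\label{split}
\gamma_k\pi_k=1_F(k)\pi_k.
\end{equation}

Step 3: The scalar equation. Let $U$ be the ball concentric with $U_1$ of half its radius, and let $\rho$ be smaller than the radius of $U$ and than $1/4$. Let $k\in U$, $\abs{y}<\rho$, and write $\omega=\omega(\abs{y})$. If $u$ is a unit eigenvector for $\la_j(k)$ with $j\in I$, then $\norm{(H_{k+y}-\la_j(k))u}\leq C\omega$ by \eqref{loglip}. In view of the gap in Step 1,
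\begin{equation}\label{rotation}
\norm{(1-\pi_{k+y})u}\leq C\omega,\qquad\abs{\scalp{u}{(H_{k+y}-\mu)(1-\pi_{k+y})u}}\leq C\omega^2.
\end{equation}
The same holds with $k$ and $k+y$ exchanged. Summing over bases of eigenvectors, we get
\begin{equation*}
\begin{split}
\Tr\pi_k(H_{k+y}-\mu)&=\Tr\pi_k(H_{k+y}-\mu)\pi_{k+y}+O(\omega^2)\\
&=\abs{I}\eps(k+y)+O(\omega^2).
\end{split}
\end{equation*}
Since $\omega^2\leq C\abs{y}^{3/2}$, the definition of $H_k$ yields
\begin{equation*}
\begin{split}
\eps(k+y)-\eps(k)={}&\abs{I}^{-1}\Tr\left(\pi_k(-i\nabla+k)\right)\cdot y+O(\abs{y}^{3/2})\\
&-c_0\int_{\Real^3}f_k(p)\left(\abs{y-p}^{-2}-\abs{p}^{-2}\right)dp,
\end{split}
\end{equation*}
where $f_k(p)=\abs{I}^{-1}\Tr(\pi_k\gamma_{k+p})$. Write
$$f_k(p)=1_F(k+p)1_{\set{\abs{p}<\rho}}+\tilde f_k(p).$$
By \eqref{split} and \eqref{rotation}, $\abs{\tilde f_k(p)}\leq C\abs{p}^{3/2}$ for almost every $\abs{p}<\rho$. By \eqref{tail}, $\int_{\abs{p}\geq\rho}\abs{\tilde f_k(p)}\abs{p}^{-2}dp\leq C$. Splitting the integral at $\abs{p}=2\abs{y}$ and using Taylor's formula outside, we find for $\abs{y}\leq\rho/2$,
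$$\int\tilde f_k(p)\left(\abs{y-p}^{-2}-\abs{p}^{-2}-\frac{2p\cdot y}{\abs{p}^4}\right)dp=O(\abs{y}^2).$$
The vector $\int\tilde f_k(p)p\abs{p}^{-4}dp$ is absolutely convergent and can be absorbed in $b(k)$. This proves \eqref{scalar}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{basic}}

\textit{Part (1).} Diagonalizing $\Lambda_pQ_p\Lambda_p$, we write
$$Q_p=\sum_lq_l|\phi_l\rangle\langle\phi_l|,\qquad\norm{\Lambda_p\phi_l}=1,\quad\sum_l\abs{q_l}=\Tr\abs{\Lambda_pQ_p\Lambda_p}.$$
The Sobolev inequality gives $\norm{\phi_l}_{L^6}\leq C$, uniformly in $p$ by \eqref{covariance}. The bound on $\rho_Q$ follows. Moreover, since $L^{3/2}\subset H^{-1}$ on the three dimensional torus,
$$\sum_{G\in\cL^*}\frac{\abs{\scalp{\phi_l}{e^{iG\cdot x}u}}^2}{1+\abs{G}^2}\leq C\norm{\overline{\phi_l}\cdot u}_{H^{-1}}^2\leq C\norm{u}^2.$$
We multiply by $\abs{q_l}$, sum over $l$, and integrate $p$ over a cell of $\cL^*$ centered at $k$. By \eqref{covariance}, the result is \eqref{tail}.

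\textit{Part (2).} In the integral defining $K_k$, we use $0\leq\gamma_p\leq1$ for $\abs{p-k}\leq1$ and \eqref{tail} elsewhere. This shows that $K_k$ is bounded uniformly in $k$ and that, for $\abs{y}\leq1/4$,
$$\norm{K_{k+y}-K_k}\leq c_0\int_{\abs{p}\leq1}\abs{\abs{y-p}^{-2}-\abs{p}^{-2}}dp+C\abs{y}\leq C\omega(\abs{y}).$$
The potential $V+V_\gamma$ is square integrable, hence infinitesimally bounded with respect to $\Delta$. So $H_k$ is self-adjoint on $H^2$, has compact resolvent, and satisfies $c\Lambda_k^2-C\leq H_k\leq C\Lambda_k^2$. Finally,
$$H_{k+y}-H_k=y\cdot(-i\nabla+k)+\tfrac12\abs{y}^2-(K_{k+y}-K_k).$$
The remaining assertions follow from this identity and the min-max principle.

\textit{Part (3).} This is due to Ghimenti and Lewin \cite{GL}, and we recall the argument in our setting. Suppose that $R=\gamma-\gamma^2\neq0$. Choose points $k_1,k_2$, distinct modulo $\cL^*$, with $R_{k_i}\neq0$, which are Lebesgue points of $k\mapsto R_k$ in trace norm and of $k\mapsto\Tr\Lambda_kR_k\Lambda_k$. Let $Q^i$ have fibers $R_k$ on the ball of radius $r$ around $k_i$. For small $r$ there are $c_1,c_2\in[c,1]$ such that $Q=c_1Q^1-c_2Q^2$ has $\tau(Q)=0$. Both $\gamma+Q$ and $\gamma-Q$ are states, so \eqref{expansion} gives $X(Q)\leq D(Q)\leq Cr^6$. Since $\Tr(R_kR_p)\geq0$,
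$$X(Q^i)\geq cr^{-2}\Tr\left(\int_{\abs{k-k_i}<r}R_k\,dk\right)^2\geq cr^4.$$
The cross term between $Q^1$ and $Q^2$ is $O(r^6)$ by \eqref{tail}. For small $r$ this is a contradiction. $\Box$

\end{document}
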